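\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\renewcommand{\theenumi}{$(\roman{enumi})$}
\renewcommand{\labelenumi}{\theenumi}

\title{Smooth non-linear actions on spheres with cyclic isotropy}
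\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth actions of the simple groups $\PSL_2(p)$, for all primes $p\geq 7$ with $p\equiv 3\pmod 4$, on standard spheres with cyclic isotropy groups. For $p\geq 11$ these groups have no orthogonal action with rank one isotropy, so the smooth form of the rank one isotropy problem has non-linear solutions. The actions are obtained by gluing representations of solvable subgroups which are determined by a single dimension function. We also show that $\PSU_3(p)$ has no smooth action of this kind for $p\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. An action of $G$ has \emph{rank one isotropy} if no isotropy group contains $\ZZ/q\times\ZZ/q$ for any prime $q$, or equivalently, if all isotropy groups have periodic cohomology. By Smith theory, a group acting in this way on a sphere has rank at most two. Hambleton \cite{Ha} asks which finite groups admit such an action, as a rank two counterpart of the spherical space form problem.

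For free actions the problem was solved in three steps. Swan \cite{Sw2} found actions on finite complexes homotopy equivalent to spheres. Petrie \cite{Pe} found smooth free actions of groups that have no free orthogonal action. Madsen, Thomas and Wall \cite{MTW} then gave the classification.

In rank two the first step has been carried out. Hambleton, Pamuk and Yal\c{c}{\i}n \cite{HPY} constructed a finite complex $X\simeq S^n$ with rank one isotropy for $S_5$, and Hambleton and Yal\c{c}{\i}n \cite{HY2} did so for every $\mathrm{Qd}(p)$-free group of rank two. For many groups, including $\PSL_2(p)$, the fixed point sets can be made homotopy spheres as well \cite{HY1}. Reeh and Yal\c{c}{\i}n \cite{RY} showed that such complexes can be built from a dimension function alone. None of these constructions yields a manifold. The problem of finding smooth actions was raised in \cite{HPY} for $S_5$, and the recent survey \cite{HY3} lists new smooth non-linear actions among the goals of the subject. As far as we know, the analogue of Petrie's step has remained open:

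\begin{question}\label{ques:main}
Is there a finite group which acts smoothly on a sphere with rank one isotropy, but has no orthogonal action on a sphere with rank one isotropy?
\end{question}

Our main result gives infinitely many simple groups of this kind.

\begin{thmIntro}\label{thm:A}
Let $p\geq 7$ be a prime with $p\equiv 3\pmod 4$, and let $G=\PSL_2(p)$. There is an integer $k_0\geq1$ such that, for every positive multiple $k$ of $k_0$, the group $G$ acts smoothly on the standard sphere $S^{6k-1}$ with cyclic isotropy groups. The fixed point set of a subgroup $H\neq 1$ is diffeomorphic to $S^{2k-1}$ if $H$ is cyclic of order prime to $p$, and is empty otherwise.

If $p\geq 11$, then $G$ has no orthogonal action on a sphere with rank one isotropy.
\end{thmIntro}

This is Theorem \ref{thm:PSL} together with Proposition \ref{prop:nonlinear}. The starting point is the idea behind \cite[Theorem B]{RY}. Representations of subgroups which realize the same dimension function need not agree on intersections, but they do agree after summing over Galois conjugates. In \cite{RY} this is applied to Sylow subgroups. We apply it to a larger family, which contains all the subgroups that detect surgery obstructions. The resulting representations are the fibres of a $G$-vector bundle over a contractible manifold, and the next theorem turns such a bundle into an action on a sphere.

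Recall that a group is \emph{$2$-hyperelementary} if it has a normal cyclic subgroup of $2$-power index, and \emph{elementary} if it is the product of a cyclic group and a group of prime power order.

\begin{thmIntro}\label{thm:B}
Let $G$ be a finite group, and let $\cT$ be a conjugation invariant set of nontrivial subgroups, any two of which intersect trivially. Let $E$ be a contractible smooth $G$-manifold without boundary, and let $\eta$ be a complex $G$-vector bundle of rank $r$ over $E$. Assume the following.
\begin{enumerate}
\item\label{B1} $E^L\neq\emptyset$ whenever $L$ is $2$-hyperelementary or elementary.
\item\label{B2} $E^H$ is contractible whenever $H\leq N_G(T)$ for some $T\in\cT$.
\item\label{B3} Let $H\neq 1$ and $e\in E^H$. If $H$ lies in no member of $\cT$, then $\eta_e^H=0$. If $H\leq T\in\cT$, then $\dim_{\mathbb C}\eta_e^H$ is a number $a_T$ depending only on $T$, and $0<2a_T<r$.
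\end{enumerate}
Then there is an integer $j_0\geq 1$ such that, for every positive multiple $j$ of $j_0$, the group $G$ acts smoothly on the standard sphere $S^{2jr-1}$ with isotropy groups in $\cT\cup\{1\}$. For $1\neq H\leq T\in\cT$, the fixed point set of $H$ is diffeomorphic to $S^{2ja_T-1}$.
\end{thmIntro}

We prove this in Section \ref{sect:surgery}. As in \cite{MTW}, the surgery obstruction is shown to vanish by Dress induction. The normal map is obtained as the coincidence set of two equivariant maps to $E$, and this description makes its restrictions to subgroups easy to identify.

Not every action on a finite complex has a smooth counterpart. For example, $\PSU_3(5)$ acts on a finite complex $X\simeq S^n$ with rank one isotropy by \cite{HY2}, while we have the following (Theorem \ref{thm:PSU}).

\begin{thmIntro}\label{thm:C}
For a prime $p\geq 5$, the group $\PSU_3(p)$ has no smooth action on a homotopy sphere with rank one isotropy.
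\end{thmIntro}

We answer Question \ref{ques:main}, but we do not obtain the full classification asked for in \cite{Ha}. In particular we do not decide the cases of $S_5$, or of $\PSL_2(p)$ with $p\equiv 1\pmod 4$ and $p>5$ (see Remark \ref{rem:open}).

Section \ref{sect:dim} introduces the dimension function for $\PSL_2(p)$ and the representations it determines. In Section \ref{sect:bundle} we construct $E$ and $\eta$. Sections \ref{sect:complement} and \ref{sect:surgery} contain the proof of Theorem \ref{thm:B}, and they are independent of the two preceding sections. Theorems \ref{thm:A} and \ref{thm:C} are proved in Section \ref{sect:applications}.

\section{Dimension functions and compatible representations}\label{sect:dim}

A \emph{family} of subgroups of $G$ is a set of subgroups closed under conjugation and passage to subgroups.

\begin{definition}
Let $\cL$ be a family. A collection of complex representations $V_L$, one for each $L\in\cL$, is \emph{compatible} if, whenever $gLg^{-1}\leq L'$, the restriction of $V_{L'}$ along conjugation by $g$ is isomorphic to $V_L$.
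\end{definition}

The next lemma is the argument of Reeh and Yal\c{c}{\i}n, stated for an arbitrary family.

\begin{lemma}\label{lem:Galois}
Let $f\colon\cL\to\ZZ$ be constant on conjugacy classes. Suppose that each $L\in\cL$ has a complex representation $R_L$ such that $\dim R_L^H=m_Lf(H)$ for all $H\leq L$, where $m_L\geq1$ is an integer. Then there are an integer $m\geq 1$ and a compatible collection $\{V_L\}$ with $\dim V_L^H=mf(H)$ for all $H\leq L\in\cL$.
\end{lemma}

\begin{proof}
Galois conjugation does not change the dimensions of fixed subspaces. Replacing $R_L$ by a multiple of the sum of its Galois conjugates, we get representations $V_L$ with rational valued characters and a common constant $m$. A rational valued character $\chi$ takes a single value $\chi_D$ on the generators of a cyclic group $D$. For every cyclic $C\leq L$ we therefore have
\[|C|\,mf(C)=\sum_{D\leq C}\varphi(|D|)\,\chi_D ,\]
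where $\varphi$ is Euler's function. By induction on $|C|$, the number $\chi_C$ is determined by $f$. Since $f$ is conjugation invariant, the collection is compatible.
\end{proof}

For the rest of this section and in the next, $G=\PSL_2(p)$ with $p\geq 7$ and $p\equiv 3\pmod 4$. Let $U$ be a Sylow $p$-subgroup and let $B=N_G(U)$. Let $\cT$ be the set of maximal tori, that is, the cyclic subgroups of order $(p\pm1)/2$. We use the following classical facts \cite[II.8]{Hu}.

The members of $\cT$ and the conjugates of $U$ form a partition of $G$, and $N_G(T)$ is dihedral of order $2|T|$ for $T\in\cT$. A subgroup of order prime to $p$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. A proper subgroup of order divisible by $p$ is conjugate into $B$. The group $B$ has odd order $p(p-1)/2$, and $U$ is its own centralizer.

Let $\cL_0$ be the family of solvable subgroups of order prime to $p$, and let $\cL$ consist of $\cL_0$ and the conjugates of $U$. Define $f\colon\cL\to\ZZ$ by
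\[f(H)=\begin{cases}3&\text{if }H=1,\\ 1&\text{if $H\neq1$ is cyclic of order prime to $p$,}\\ 0&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:family}
With this notation the following hold.
\begin{enumerate}
\item $\cL$ contains all $2$-hyperelementary and all elementary subgroups.
\item If $1\neq H\in\cL_0$, $H\lhd K\leq G$ and $K/H$ is solvable, then $K\in\cL_0$.
\item There are an integer $m\geq 1$ and a compatible collection $\{V_L\}_{L\in\cL}$ with $\dim V_L^H=mf(H)$ for all $H\leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroups in $(i)$ are solvable. If such a subgroup has order divisible by $p$, we may assume that it lies in $B$. It then has odd order, so it is nilpotent, and hence equals $U$.

In $(ii)$ the group $K$ is solvable. If $p$ divided $|K|$, we could assume $U\leq K\leq B$. Then $H$ and $U$ would be normal subgroups of coprime orders, so $H$ would centralize $U$, a contradiction.

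For $(iii)$, every $L\in\cL_0$ embeds in $SO(3)$. Any embedding gives a representation with dimension function $f$, because a finite subgroup of $SO(3)$ fixes a line exactly when it is cyclic. For $U$, three copies of the reduced regular representation have dimension function $(p-1)f$. Now apply Lemma \ref{lem:Galois}.
\end{proof}

\begin{remark}
If $p\geq 11$, no multiple of $f$ comes from a representation of $B$. Indeed, in a representation of $B$ without $U$-fixed vectors, a torus $T\leq B$ fixes the fraction $2/(p-1)$ of the dimension, and not $1/3$. This is why $B$ must be kept out of $\cL$.
\end{remark}

\section{Vector bundles over a contractible manifold}\label{sect:bundle}

We first build a contractible $G$-manifold with isotropy in $\cL$. The method goes back to Conner and Floyd \cite{CF} and to Oliver \cite{Ol}.

\begin{lemma}\label{lem:attach}
Let $W$ be a finite group and $Z$ a countable, finite dimensional $W$-CW-complex. Suppose that $Z^Q$ is $\FF_q$-acyclic for every prime $q$ and every $q$-subgroup $Q\neq1$. Then $Z$ can be made contractible by attaching countably many free $W$-cells of bounded dimension.
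\end{lemma}

\begin{proof}
Choose $d\geq\max(\dim Z,2)$, and attach free cells to obtain a $(d-1)$-connected complex $Z'$ of dimension at most $d$. The group $P=H_d(Z')$ is free abelian.

Let $Q\neq 1$ be a Sylow $q$-subgroup, and let $Z_Q$ be the union of the sets $Z^{Q'}$ for $1\neq Q'\leq Q$. Let $C\leq Q$ be central of order $q$. Each inclusion $Z^{Q'}\cap Z^C\subseteq Z^{Q'}$ is a map between $\FF_q$-acyclic spaces, so by Mayer--Vietoris $Z^C\subseteq Z_Q$ is an $\FF_q$-homology equivalence. Thus $Z_Q$ is $\FF_q$-acyclic. The complex $C_*(Z',Z_Q;\FF_q)$ consists of free $\FF_qQ$-modules, and its only homology is $P/qP$ in the top degree. Hence $P/qP$ is projective over $\FF_qQ$.

As this holds for all $q$, the module $P$ is projective over $\ZZ W$ \cite[VI.8]{Br}. Attach countably infinitely many free $d$-cells trivially. By the Eilenberg swindle $H_d$ becomes a free module, and we kill a basis with free $(d+1)$-cells.
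\end{proof}

\begin{prop}\label{prop:E}
There is a smooth $G$-manifold $E$ with isotropy in $\cL$ such that $E^U\neq\emptyset$ and $E^H$ is contractible for all $H\in\cL_0$.
\end{prop}

\begin{proof}
Let the cyclic group $B/U$ act freely on the circle by rotations. Since $p\equiv1\pmod{|B/U|}$, the map $z\mapsto z^p$ is equivariant. Its infinite mapping telescope $\Theta$ is $\FF_p$-acyclic. We start with $G\times_B\Theta$, whose $U$-fixed set is $\Theta$.

Now go through the conjugacy classes of subgroups $H\in\cL_0$ by decreasing order. At each step we attach cells of type $G/H$ to make the $H$-fixed set contractible. This does not change the fixed sets treated earlier. It is possible by Lemma \ref{lem:attach} with $W=N_G(H)/H$. For $H\neq1$ the hypothesis follows from Lemma \ref{lem:family}$(ii)$. For $H=1$ it holds because a $q$-subgroup lies in $\cL_0$ or is conjugate to $U$.

The result is a countable, finite dimensional $G$-CW-complex. It is $G$-homotopy equivalent to a locally finite, finite dimensional $G$-simplicial complex. Embed the latter properly in a representation, and let $E$ be an open regular neighbourhood.
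\end{proof}

Next we need a bundle with prescribed fibres. L\"uck and Oliver \cite{LO} construct such bundles when the representations factor compatibly through a finite group. We do not assume this, and use Chern forms instead, in the spirit of Pardon \cite{Pa}. The statement holds for any finite group and any family.

\begin{prop}\label{prop:bundle}
Let $\{V_L\}_{L\in\cL}$ be a compatible collection, and let $E$ be a smooth $G$-manifold with isotropy in $\cL$. There are an integer $s\geq1$ and a complex $G$-vector bundle $\eta$ over $E$ with $\eta_e\cong V_{G_e}^{\oplus s}$ for all $e\in E$.
\end{prop}

\begin{proof}
Let $X$ be the join of $\dim E+1$ copies of $\coprod_{L\in\cL}G/L$. It is a finite $G$-simplicial complex with isotropy in $\cL$, and the stabilizer $G_\Delta$ of a simplex $\Delta$ fixes it pointwise. Each $X^L$ is $(\dim E-1)$-connected, so there is a $G$-map $E\to X$. It suffices to construct the bundle over $X$.

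Let $M(L)$ be the subgroup of the representation ring of $L$ spanned by the irreducible constituents of $V_L$. By compatibility, $M$ is a coefficient system. Let $C^*$ be the Bredon cochain complex of $X$ with coefficients in $M$. It consists of finitely generated free abelian groups.

Start over the vertices with fibres $V_{G_x}^{\oplus s}$, where $s\geq\dim X$. By compatibility this extends over the edges. Suppose that a bundle $\eta$ is given over the $i$-skeleton, $i\geq1$, and let $\Delta$ be an $(i+1)$-simplex. Then
\[\eta|_{\partial\Delta}=\bigoplus_\sigma \sigma\otimes\eta_\sigma,\qquad \eta_\sigma=\Hom_{G_\Delta}(\sigma,\eta),\]
where $\sigma$ runs over the irreducible constituents of $V_{G_\Delta}$. The bundle extends over the orbit of $\Delta$ exactly when all $\eta_\sigma$ are trivial. Their ranks are at least $\dim X$, so Bott periodicity applies. For odd $i$ there is no obstruction. For even $i$ the obstruction is the cochain $o\in C^{i+1}$ given by
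\[o(\Delta)=\sum_\sigma\langle\ch_{i/2}(\eta_\sigma),[\partial\Delta]\rangle\,\sigma .\]

Write $\eta$ as the image of an equivariant field of projections on a trivial bundle, smooth on each simplex. This gives invariant connections on the simplices, compatible with faces. For an $i$-simplex $\Delta'$ put
\[b(\Delta')=\sum_{\sigma}\Big(\int_{\Delta'}\ch_{i/2}\Hom_{G_{\Delta'}}(\sigma,\eta)\Big)\,\sigma\ \in\ M(G_{\Delta'})\otimes\RR ,\]
where we integrate the Chern character form. These forms are additive in direct sums, so this formula commutes with restriction to subgroups. Hence $o=\delta b$ in $C^*\otimes\RR$. It follows that $t\cdot o=\delta b'$ for some integer $t\geq1$ and some $b'\in C^i$.

Replace $\eta$ by $\eta^{\oplus t}$, and alter it over the interior of each $i$-simplex $\Delta'$ by the clutching construction with class $-b'(\Delta')$. The new obstruction cochain is $t\cdot o-\delta b'=0$. After finitely many steps we reach all of $X$.
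\end{proof}

\section{The complement of the singular set}\label{sect:complement}

In this section and the next, $G$, $\cT$, $E$ and $\eta$ are as in Theorem \ref{thm:B}. Give $\eta$ a smooth structure and an invariant Hermitian metric. Fix $j\geq\max(\dim E,3)$, and put
\[\xi=\eta^{\oplus j},\qquad n=2jr-1 .\]
Let $\pi\colon S(\xi)\to E$ be the unit sphere bundle, whose fibres are $n$-spheres. A point of a $G$-space is called \emph{singular} if its stabilizer is nontrivial, and \emph{free} otherwise.

Choose points $e_T\in E^{N_G(T)}$ with $e_{gTg^{-1}}=ge_T$. By \ref{B2}, the manifold $E$ contracts $N_G(T)$-equivariantly to $e_T$. Let $A_T=\xi_{e_T}^T$, and let $A_T^\perp$ be its orthogonal complement in $\xi_{e_T}$. Define compact $G$-manifolds
\[\Lambda=\coprod_{T\in\cT}S(A_T),\qquad \cD=\coprod_{T\in\cT}S(A_T)\times D(A_T^\perp).\]
By \ref{B3}, every point of $S(A_T)$ has stabilizer exactly $T$, and $T$ acts freely on $A_T^\perp\setminus 0$. So $\Lambda$ is the singular set of $\cD$, and $G$ acts freely on $\partial\cD$. We also regard $\Lambda$ as a subset of $S(\xi)$, with $S(A_T)$ lying over $e_T$.

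The manifold $\cD$ will be the neighbourhood of the singular set in the final action. We first place a copy of it in every fibre of $\pi$.

\begin{prop}\label{prop:embed}
There is a smooth $G$-embedding $E\times\cD\to S(\xi)$ over $E$ whose image contains all singular points, and which is the inclusion on each $\{e_T\}\times S(A_T)$.
\end{prop}

\begin{proof}
Choose isometric $N_G(T)$-trivializations $E\times\xi_{e_T}\cong\xi$ which are the identity over $e_T$ and are permuted by $G$. They restrict to a $G$-map $\iota_0\colon E\times\Lambda\to S(\xi)$ over $E$, which embeds each $\{e\}\times S(A_T)$.

We claim that $\iota_0$ maps the singular set of $E\times\Lambda$ bijectively onto that of $S(\xi)$. If a point over $e$ has stabilizer $H\neq1$, then $H\leq T$ for a unique $T\in\cT$. The sphere $\iota_0(\{e\}\times S(A_T))$ lies in $S(\xi_e^H)$ and has the same dimension, so the two are equal. This gives surjectivity. If singular points in the components of $T$ and $T'$ have the same image, then the stabilizer of that image meets both $T$ and $T'$ nontrivially. So $T=T'$, and the points are equal.

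We now perturb $\iota_0$ on the free part. Embed $E\times\Lambda$ equivariantly in a representation $R$, and embed $\xi$ in a trivial $G$-bundle $E\times R'$. Let $\mathcal P$ be the finite dimensional space of equivariant real polynomial maps $R\to R'$ of degree less than $2|G|$. Suppose that $z$ is free, $z'\notin Gz$ and $w\in R'$. Then there is $a\in\mathcal P$ with $a(z)=w$ and $a(z')=0$. Indeed, take $a(x)=\sum_g u(g^{-1}x)\,gw$, where $u$ is a polynomial equal to $1$ at $z$ and to $0$ on the rest of $Gz\cup Gz'$.

Let $\rho\geq0$ be a smooth invariant function on $E\times\Lambda$ whose zero set is the singular set. For $a$ in the open unit ball of $\mathcal P$, let $\iota_a(z)$ be the unit vector in the direction of
\[\iota_0(z)+\rho(z)\,\mathrm{pr}\big(a(z)\big),\]
where $\mathrm{pr}$ is the orthogonal projection to the fibre of $\xi$. After multiplying $\rho$ by a small positive invariant function on $E$, every $\iota_a$ is defined and embeds each $\{e\}\times S(A_T)$.

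Consider the pairs $(z,z')$ lying over the same point of $E$, with $z$ free and $z'\notin Gz$. They form a manifold whose components have dimension
\[\dim E+(2ja_T-1)+(2ja_{T'}-1)<n ,\]
since $a_T+a_{T'}\leq r-1$. By the choice of $\mathcal P$, the equation $\iota_a(z)=\iota_a(z')$ defines a submanifold of codimension $n$ in the space of triples $(a,z,z')$. By Sard's theorem we can fix $a$ for which it has no solution. Put $\iota=\iota_a$.

Then $\iota$ is injective. Two distinct singular points have distinct images by the claim. The only remaining case is $\iota(z)=\iota(gz)$ with $z$ free and $g\neq1$. But then $\iota(z)$ is singular, so it equals $\iota(z')$ for a singular point $z'$, and $z'\notin Gz$. This has been excluded.

Thus $\iota$ is a fibrewise embedding. Its fibrewise normal bundle over $E\times S(A_T)$ is pulled back from $\{e_T\}\times S(A_T)$, because $E$ is $N_G(T)$-contractible. There $\iota=\iota_0$, and the normal bundle is $S(A_T)\times A_T^\perp$. A fibrewise equivariant tubular neighbourhood gives the required embedding.
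\end{proof}

Let $Y$ be the complement in $S(\xi)$ of the interior of $E\times\cD$. It is a free $G$-manifold with boundary $E\times\partial\cD$. The map $\pi\colon Y\to E$ is a proper submersion, also on the boundary, so it is a fibre bundle. Its fibre $F_e$ is a compact $n$-manifold with
\[\partial F_e=\partial\cD,\qquad F_e\cup\cD=S(\xi_e).\]
The fibre is simply connected, since $\Lambda$ has codimension at least $3$ in $S(\xi_e)$. As $E$ is contractible, the inclusion $(F_e,\partial\cD)\to(Y,\partial Y)$ is a homotopy equivalence.

The manifold $E$ need not be compact, so there is a finiteness obstruction. It is additive under joins, as for homotopy representations \cite{tDP}.

\begin{prop}\label{prop:finite}
There is an integer $j_0$ such that the following holds for every positive multiple $j$ of $j_0$. There are a finite free $G$-CW-complex $K\supseteq\partial\cD$ and a $G$-homotopy equivalence $h\colon Y\to K$ which restricts to the projection $E\times\partial\cD\to\partial\cD$.
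\end{prop}

\begin{proof}
Put $P(\xi)=C_*(S(\xi),\Lambda)$. The inclusion $\Lambda\subseteq E\times\cD$ is a homotopy equivalence, so $P(\xi)$ is quasi-isomorphic to $C_*(Y,\partial Y)$. The latter is a bounded complex of free $\ZZ G$-modules with finitely generated homology. Hence it is perfect, and it has a class $o(j)\in\widetilde K_0(\ZZ G)$.

We show that $o(j+j')=o(j)+o(j')$. Let $\xi'=\eta^{\oplus j'}$, and write $\Lambda'$ and $\Lambda''$ for the subsets belonging to $\xi'$ and $\xi\oplus\xi'$. The natural $G$-map $S(\xi\oplus\xi')\to S(\xi)*S(\xi')$ is a homotopy equivalence, and it identifies $\Lambda''$ with $\coprod_T S(A_T)*S(A'_T)$. Consider the filtration
\[\Lambda''\subseteq\Lambda*\Lambda'\subseteq\Lambda*S(\xi')\subseteq S(\xi)*S(\xi').\]
The first pair is finite, and it is relatively free because distinct members of $\cT$ intersect trivially. The other two pairs have chain complexes
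\[\widetilde C(\Lambda)\otimes P(\xi')\qquad\text{and}\qquad P(\xi)\otimes\widetilde C(S(\xi')),\]
where $\widetilde C$ denotes the augmented chain complex, shifted so that the augmentation is in degree $0$.

All the spheres involved have odd dimension, and their complex orientations are preserved by $G$. So both $\widetilde C(\Lambda)$ and $\widetilde C(S(\xi'))$ have Euler characteristic $1$ in the Grothendieck ring $G_0(\ZZ G)$. This ring acts on $K_0(\ZZ G)$ by tensor product \cite{Sw1}, and additivity follows.

The group $\widetilde K_0(\ZZ G)$ is finite \cite{Sw1}. So $o(j)=0$ for all multiples $j$ of
\[j_0=\max(\dim E,3)\cdot|\widetilde K_0(\ZZ G)| .\]
Since $\partial Y/G\simeq\partial\cD/G$ is a finite complex, the finiteness obstruction of $Y/G$ then vanishes. By Wall's theorem \cite{W1}, $Y/G$ is homotopy equivalent to a finite complex. Taking a mapping cylinder and using the homotopy extension property, we obtain $K$ and $h$.
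\end{proof}

\section{Normal maps and surgery}\label{sect:surgery}

Fix $j$, $K$ and $h$ as in Proposition \ref{prop:finite}. Let $\tau$ be the bundle of tangents along the fibres of $Y\to E$. It is oriented, and $G$ preserves the orientation. Through the homotopy equivalence $h$ we regard $\tau/G$ as a bundle over $K/G$. All normal maps below are taken with respect to this bundle and its pullbacks to covering spaces. A bordism is \emph{relative to the boundary} if it is a product along the boundary.

\begin{prop}\label{prop:normal}
There is a compact $G$-submanifold $M\subseteq Y$ of dimension $n$, with $\partial M=\partial\cD$, such that:
\begin{enumerate}
\item $(K/G,\partial\cD/G)$ is an oriented Poincar\'e pair, and $h$ induces a degree one normal map $M/G\to K/G$ which is the identity on the boundary;
\item for every $L\leq G$ and $e\in E^L$, the covering $M/L\to K/L$ is normally bordant, relative to the boundary, to the homotopy equivalence $F_e/L\to K/L$.
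\end{enumerate}
\end{prop}

\begin{proof}
Define a $G$-map $\partial\cD\to E$ by sending the component of $T$ to $e_T$. Since $K$ is free and $E$ is contractible, it extends to a $G$-map $c_0\colon K\to E$. The composite $c_0h\colon Y\to E$ has relatively compact image.

Equivariant maps $Y\to E$ are sections of the bundle $(Y\times E)/G\to Y/G$, so ordinary transversality applies to them. Deform $c_0h$, relative to $\partial Y$ and within a compact subset of $E$, to a smooth $G$-map $c$ which is locally constant near $\partial Y$ and transverse to $\pi$ as a section. Near $\partial Y$ transversality is automatic, because $\pi$ is a submersion. Put
\[M=\{y\in Y\mid \pi(y)=c(y)\}.\]
This is an $n$-dimensional $G$-submanifold. It is compact, since $\pi$ is proper and $c$ has relatively compact image. Its boundary is the union of the sets $\{e_T\}\times S(A_T)\times S(A_T^\perp)$, which $h$ maps identically onto $\partial\cD$.

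Along $M$ we have two exact sequences of $G$-bundles,
\[0\to TM\to TY\xrightarrow{\,d\pi-dc\,}\pi^*TE\to0,\qquad 0\to\tau\to TY\xrightarrow{\,d\pi\,}\pi^*TE\to0 .\]
They give $TM\oplus\pi^*TE\cong\tau\oplus\pi^*TE$. Dividing by $G$ and adding a complement to $\pi^*TE/G$, we get a stable isomorphism $T(M/G)\cong\tau/G$. This orients $M/G$ and provides the bundle data.

Now let $e\in E^L$. For each $T$, the points $e_T$ and $e$ lie in $E^{L\cap N_G(T)}$, which is connected by hypothesis \ref{B2} of Theorem \ref{thm:B}. Join them there by smooth paths $\gamma_T$, chosen to be permuted by $L$. These paths define an $L$-homotopy from $c_0|_{\partial\cD}$ to the constant map $e$. It extends to an $L$-homotopy from $c_0$ to the constant map on $K$, again because $K$ is free and $E$ is contractible.

Composing with $h$ and applying transversality as before, we obtain a smooth $L$-homotopy $c_t$ from $c$ to the constant map $e$. It has relatively compact image, it equals $\gamma_T(t)$ near the boundary component of $T$, and
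\[W=\{(y,t)\in Y\times[0,1]\mid\pi(y)=c_t(y)\}\]
is cut out transversely. So $W$ is a compact free $L$-manifold with ends $M$ and $F_e$. It meets $\partial Y\times[0,1]$ in a copy of $\partial\cD\times[0,1]$, on which $h$ is the projection. The same two exact sequences give a stable isomorphism $TW\cong\tau\oplus\RR$ extending the bundle data at both ends. Thus $W/L$ is the bordism required in $(ii)$.

It remains to prove $(i)$. Let $\mu\in H_n(K/G,\partial\cD/G)$ be the image of the fundamental class of $M/G$. Its transfer to $K$ is $h_*[M]$, which equals $h_*[F_e]$ by the case $L=1$. Since $G$ is finite, the cap product with $\mu$ in $\ZZ G$-coefficients is the integral cap product on $K$ with this transfer. It is an isomorphism because $(K,\partial\cD)\simeq(F_e,\partial F_e)$. So $\mu$ is a fundamental class, and the map has degree one.
\end{proof}

We use the surgery groups $L_n^h(\ZZ G)$ of \cite{W2}, with trivial orientation character. Restriction to a subgroup corresponds to passing to a covering space. We need the following theorem.

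\begin{theorem}[Dress \cite{Dr}]\label{thm:Dress}
For a finite group $G$, an element of $L_n^h(\ZZ G)$ is zero if its restrictions to all $2$-hyperelementary and all elementary subgroups are zero.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $\pi_1(K/G)=G$ and $n\geq5$. Let $\theta\in L_n^h(\ZZ G)$ be the surgery obstruction of $M/G\to K/G$, relative to the boundary. By hypothesis \ref{B1} and Proposition \ref{prop:normal}$(ii)$, it restricts to zero on every subgroup named in Theorem \ref{thm:Dress}. Hence $\theta=0$.

Surgery in the interior therefore gives a compact smooth free $G$-manifold $Y'$ with $\partial Y'=\partial\cD$, and a homotopy equivalence $Y'\to K$ which is the identity on the boundary. Put
\[\Sigma=Y'\cup_{\partial\cD}\cD .\]
This is a closed smooth $G$-manifold, and $\Sigma\simeq K\cup\cD\simeq F_e\cup\cD=S^n$. Its singular set is $\Lambda$, so its isotropy groups and fixed point sets are as stated.

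Finally we correct the smooth structure. Let $\partial\colon L_{n+1}(\ZZ)\to\Theta_n$ be the Kervaire--Milnor homomorphism to the group of homotopy spheres. Recall that a normal bordism relative to the boundary, between two homotopy equivalences with simply connected target, changes the manifold by connected sum with $\partial y$, where $y$ is the surgery obstruction of the bordism.

Choose a Sylow subgroup $P$ for each prime dividing $|G|$, and a point $e\in E^P$. The bordism of Proposition \ref{prop:normal}$(ii)$ and the trace of the surgeries form a normal bordism from $F_e/P$ to $Y'/P$. Let $x_P\in L_{n+1}^h(\ZZ P)$ be its obstruction. Passing to universal covers and gluing in $\cD$, we find
\[[\Sigma]=\partial(\res^P_1x_P)\qquad\text{for every }P .\]
Choose integers $b_P$ with $\sum_P b_P|G:P|=1$, and put $x=-\sum_Pb_P\ind_P^Gx_P$. Since $\res^G_1\ind_P^Gx_P=|G:P|\res^P_1x_P$, we have $\partial(\res^G_1x)=-[\Sigma]$.

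By Wall's realization theorem \cite{W2}, there is a normal bordism relative to the boundary, with obstruction $x$, from $Y'/G$ to a homotopy equivalence $Y''/G\to K/G$. Then $Y''\cup\cD$ is diffeomorphic to the standard sphere, and its singular set is still $\Lambda$.
\end{proof}

\section{Applications to simple groups of rank two}\label{sect:applications}

We can now construct the actions of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:PSL}
Let $G=\PSL_2(p)$, where $p\geq7$ and $p\equiv3\pmod 4$. There is an integer $k_0\geq1$ such that, for every positive multiple $k$ of $k_0$, the group $G$ acts smoothly on the standard sphere $S^{6k-1}$ with the maximal tori as its only nontrivial isotropy groups. Each nontrivial subgroup of a maximal torus has fixed point set diffeomorphic to $S^{2k-1}$.
\end{theorem}

\begin{proof}
Take $E$ from Proposition \ref{prop:E}. By Lemma \ref{lem:family}$(iii)$ and Proposition \ref{prop:bundle}, there are an integer $m\geq1$ and a complex $G$-vector bundle $\eta$ over $E$ with $\dim\eta_e^H=mf(H)$ whenever $e\in E^H$.

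We check the hypotheses of Theorem \ref{thm:B}, with $\cT$ the set of maximal tori. Condition \ref{B1} follows from Lemma \ref{lem:family}$(i)$. Condition \ref{B2} holds because $N_G(T)\in\cL_0$. A cyclic subgroup of order prime to $p$ lies in a maximal torus, so \ref{B3} holds with $r=3m$ and $a_T=m$. Take $k_0=j_0m$.
\end{proof}

\begin{prop}\label{prop:nonlinear}
If $p\geq11$ and $p\equiv3\pmod4$, then in every nonzero real representation of $\PSL_2(p)$, each Klein four-subgroup fixes a nonzero vector.
\end{prop}

\begin{proof}
Otherwise there is an irreducible complex character $\chi$ with no fixed vector for some Klein four-subgroup. All involutions $z$ are conjugate, so $\chi(1)+3\chi(z)=0$. By the character table \cite[\S38]{Do}, $|\chi(z)|\leq2$, and hence $\chi(1)\in\{3,6\}$. But the degrees are $1$, $(p-1)/2$, $p-1$, $p$ and $p+1$. Here $(p-1)/2$ is odd and at least $5$, and the last three are at least $10$.
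\end{proof}

The group $\PSL_2(p)$ contains Klein four-subgroups, so this completes the proof of Theorem \ref{thm:A} and answers Question \ref{ques:main}.

We turn to Theorem \ref{thm:C}. These groups are also excluded in \cite{HY1} for homotopy representations with rank one prime power isotropy. Suppose that $G$ acts smoothly on a homotopy sphere $\Sigma$. For a $q$-subgroup $H$, the manifold $\Sigma^H$ is a mod $q$ homology sphere. Put $d(H)=\dim\Sigma^H+1$, with $d(H)=0$ if $\Sigma^H$ is empty. If $L\lhd H$ and $H/L\cong\ZZ/q\times\ZZ/q$, then Borel's formula \cite[III.5]{tD} states that
\[d(L)-d(H)=\sum_{L<H'<H}\big(d(H')-d(H)\big).\]

\begin{theorem}\label{thm:PSU}
For a prime $p\geq5$, the group $G=\PSU_3(p)$ has no smooth action on a homotopy sphere $\Sigma$ with rank one isotropy.
\end{theorem}

\begin{proof}
Suppose that there is such an action. It is faithful, since $G$ is simple. With respect to an orthonormal basis, the signed permutation matrices of determinant one form a subgroup $S_4\leq G$. Let $z=\mathrm{diag}(-1,-1,1)$. The three diagonal involutions are conjugate, so Borel's formula gives $d(1)=3d(\langle z\rangle)$. The group $G$ does not embed in $O(3)$, so $\Sigma\neq S^2$. Hence $d(\langle z\rangle)\geq2$, and $\Sigma^z$ is a nonempty connected closed manifold.

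The centralizer of $z$ in $S_4$ is dihedral of order $8$. Its subgroups of order $4$ are two four-groups and a cyclic group $C$, and Borel's formula gives $d(C)=d(\langle z\rangle)$. Therefore $\Sigma^C=\Sigma^z$. The group $C$ lies in the block subgroup $SU_2(p)\cong SL_2(p)$, which centralizes $z$ and is generated by the conjugates of $C$. So $SU_2(p)$ fixes $\Sigma^z$ pointwise.

A Sylow $p$-subgroup $Z$ of $SU_2(p)$ consists of transvections. It is the centre of a Sylow $p$-subgroup $S$ of $G$, which is extraspecial of order $p^3$ and exponent $p$. All subgroups of $S$ properly containing $Z$ have rank two, so $d$ vanishes on them. Borel's formula now gives $d(Z)=0$, although $Z$ fixes $\Sigma^z$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:open}
If $p\equiv1\pmod4$, then $\PSL_2(p)$ contains a dihedral group of order $2p$, which is $2$-hyperelementary. In a representation of this group without $U$-fixed vectors, an involution fixes half of the dimension, and not a third. So $f$ has no linear model there, and Theorem \ref{thm:B} does not apply to it. A similar difficulty occurs for the Frobenius subgroup of order $20$ in $S_5$. It seems that these cases require the surgery obstruction to be evaluated on a subgroup with no linear model, and we leave them open.
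\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{CF} P.~E. Conner and E.~E. Floyd, \emph{On the construction of periodic maps without fixed points}, Proc. Amer. Math. Soc. 10 (1959), 354--360.

\bibitem{tD} T.~tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem{tDP} T.~tom Dieck and T.~Petrie, \emph{Homotopy representations of finite groups}, Publ. Math. IH\'ES 56 (1982), 129--169.

\bibitem{Do} L.~Dornhoff, \emph{Group representation theory, Part A}, Marcel Dekker, 1971.

\bibitem{Dr} A.~W.~M. Dress, \emph{Induction and structure theorems for orthogonal representations of finite groups}, Ann. of Math. 102 (1975), 291--325.

\bibitem{Ha} I.~Hambleton, \emph{Topological spherical space forms}, arXiv:1412.8187.

\bibitem{HPY} I.~Hambleton, S.~Pamuk and E.~Yal\c{c}{\i}n, \emph{Equivariant CW-complexes and the orbit category}, Comment. Math. Helv. 88 (2013), 369--425.

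\bibitem{HY1} I.~Hambleton and E.~Yal\c{c}{\i}n, \emph{Group actions on spheres with rank one isotropy}, Trans. Amer. Math. Soc. 368 (2016), 5951--5977.

\bibitem{HY2} I.~Hambleton and E.~Yal\c{c}{\i}n, \emph{Group actions on spheres with rank one prime power isotropy}, Math. Res. Lett. 24 (2017), 379--400.

\bibitem{HY3} I.~Hambleton and E.~Yal\c{c}{\i}n, \emph{Equivariant CW-complexes homotopy equivalent to spheres: a survey}, arXiv:2605.02760.

\bibitem{Hu} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{LO} W.~L\"uck and B.~Oliver, \emph{The completion theorem in $K$-theory for proper actions of a discrete group}, Topology 40 (2001), 585--616.

\bibitem{MTW} I.~Madsen, C.~B. Thomas and C.~T.~C. Wall, \emph{The topological spherical space form problem II. Existence of free actions}, Topology 15 (1976), 375--382.

\bibitem{Ol} R.~Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. 50 (1975), 155--177.

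\bibitem{Pa} J.~Pardon, \emph{Enough vector bundles on orbispaces}, Compos. Math. 158 (2022), 2046--2081.

\bibitem{Pe} T.~Petrie, \emph{Free metacyclic group actions on homotopy spheres}, Ann. of Math. 94 (1971), 108--124.

\bibitem{RY} S.~P. Reeh and E.~Yal\c{c}{\i}n, \emph{Representation rings for fusion systems and dimension functions}, Math. Z. 288 (2018), 509--530.

\bibitem{Sw1} R.~G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. 71 (1960), 552--578.

\bibitem{Sw2} R.~G. Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. 72 (1960), 267--291.

\bibitem{W1} C.~T.~C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\bibitem{W2} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
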